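# The critical exponent of the Riesz projection in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak p_d$ be the largest $p$ such that $\|\varphi\|_{H^p}\le\|\varphi\|_{(H^1)^*}$ on the $d$-dimensional polydisc. Equivalently, it is the largest $p$ for which the Riesz projection is a contraction from $L^\infty(\mathbb T^d)$ to $L^p(\mathbb T^d)$. We prove that $1/(8\sqrt d)\le \mathfrak p_d-2\le 8/\sqrt d$. More generally, we determine the threshold for $L^q\to L^p$ contractivity up to an absolute constant, uniformly in $d$, $p$ and $q$. The critical exponent conjecture of Brevig, Llinares and Seip predicts $\mathfrak p_d=2+2/d$ and is known for $d=1,2$. We show that it fails in every dimension $d\ge3$.

## 1. Introduction

In their work on the Schwarz lemma for harmonic maps, Kovalev and Yang [KY] found that
$$\|\varphi\|_{H^4}\le\|\varphi\|_{(H^1)^*}\le1.01\,\|\varphi\|_{H^4}$$
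for linear functions $\varphi=az_1+bz_2$. The best upper constant was obtained in [BOS]. We determine how much of the first inequality survives for arbitrary holomorphic functions of $d$ variables.

Integrals over $\mathbb T^d$ use normalized Haar measure, $\|f\|_0=\exp\int\log|f|$, and $s'$ is the exponent conjugate to $s$. The Riesz projection $P$ keeps the Fourier coefficients whose indices are all nonnegative. For $1<q\le\infty$ and $0\le p<\infty$, put
$$N_d(q,p)=\sup_{0\ne f\in L^q(\mathbb T^d)}\frac{\|Pf\|_p}{\|f\|_q}.$$
The *critical exponent* and the *minimal admissible exponent* are
$$\mathfrak p_d(q)=\sup\{p\ge0:N_d(q,p)\le1\},\qquad \mathfrak q(d)=\inf\{q>1:N_d(q,0)\le1\}.$$
By the Hahn–Banach theorem, $\|\varphi\|_{(H^1)^*}=\inf\{\|f\|_\infty:Pf=\varphi\}$. So $\mathfrak p_d(\infty)$ is the largest $p$ for which $\|\varphi\|_{H^p}\le\|\varphi\|_{(H^1)^*}$ always holds.

### Previous results

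Marzo and Seip [MS] introduced the problem. They proved $\mathfrak p_1(\infty)=4$ and $\mathfrak p_d(\infty)\ge2+2/(2^d-1)$, and asked what happens as $d\to\infty$. Konyagin, Queffélec, Saksman and Seip [KQSS] proved that $\mathfrak p_d(\infty)\to2$, without an effective rate.

Write
$$\Lambda(q,p)=\frac1{p-2}-\frac1{q-2},$$
with $1/\infty=0$. For $q\neq2$, define $\mathfrak a_d(q)$ by $\Lambda(q,\mathfrak a_d(q))=d/2$. Thus
$$\mathfrak a_1(q)=4/q',\qquad \mathfrak a_2(q)=4-q',\qquad \mathfrak a_d(\infty)=2+2/d.$$

Brevig, Ortega-Cerdà, Seip and Zhao [BOSZ] proved $\mathfrak p_1(q)\le\mathfrak a_1(q)$ and conjectured equality. Fu and Li [FL] recently proved that conjecture. In several variables, Brevig, Llinares and Seip [BLS] made the following conjecture, while cautioning that new phenomena might occur for $d\ge3$.

**Critical exponent conjecture.** $\mathfrak p_d(q)=\mathfrak a_d(q)$ for $q\ge 2d/(d+1)$, and $\mathfrak q(d)=2d/(d+1)$.

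Together, [BLS] and [FL] prove this for $d\le2$ and give $\mathfrak p_d(q)\ge\mathfrak a_d(q)$ for all $d$. The equality cases of the corresponding contractive inequality were found in [C]. Thus the best known asymptotic information was
$$2/d\le\mathfrak p_d(\infty)-2=o(1).$$
The statement $\mathfrak q(d)\to2$ was expected in [BLS] but left open.

### New results

The true threshold for $\Lambda$ has order $\sqrt d$, where the conjecture predicts $d/2$.

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. Let $d\ge1$, $1<q\le\infty$ and $0\le p<\infty$, with either $2<p\le q$ or $p\le q<2$.*

*(a) If $\Lambda(q,p)\ge8\sqrt d$, then $N_d(q,p)\le1$.*

*(b) If $N_d(q,p)\le1$, then $\Lambda(q,p)\ge c\sqrt d$.*

*Moreover, for every $d\ge1$,*
$$\frac1{8\sqrt d}\le\mathfrak p_d(\infty)-2\le\frac8{\sqrt d},\qquad \frac1{9\sqrt d}\le2-\mathfrak q(d)\le\frac4{\sqrt d}.\tag{1.1}$$

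This disproves the conjecture for large $d$. In fact it fails from the first open dimension onwards.

**Theorem 2.** *Let $d\ge3$, $q\ne2$ and $\max\{\frac85,\frac{2d}{d+1}\}\le q\le\infty$. Then $\mathfrak p_d(q)>\mathfrak a_d(q)$.*

For $d\ge4$ this covers the whole conjectured range $q\ge2d/(d+1)$, apart from the trivial value $q=2$.

We also find the exact exponential growth rate of the norm.

**Theorem 3.** *For $2<p<\infty$ there is $c_p>0$ such that, for all $d\ge1$ and $p\le q\le\infty$,*
$$\frac{c_p}{d}\csc^d(\pi/p)\le N_d(q,p)\le\csc^d(\pi/p).$$

The conjectured exponent comes from iterating the sharp one-variable inequality, which adds $1/2$ to $\Lambda$ for each variable. To do better, we split the power function into two parts. One part is handled by a single use of orthogonality in all variables at once. Only the other part is iterated, at a cost of $O(1/\sqrt d)$ per variable.

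### Conventions

Let $P^{(j)}$ be the Riesz projection in the $j$th variable, so that $P=P^{(1)}\cdots P^{(d)}$. We use three standard facts.

1. $N_d(q,p)$ is nondecreasing in $d$ and $p$, and nonincreasing in $q$.
2. For $p\ge1$ it suffices to test on trigonometric polynomials (use Fejér means), and $N_d(q,p)=N_d(p',q')$. Since $1/(s'-2)=-1-1/(s-2)$, we also have $\Lambda(q,p)=\Lambda(p',q')$.
3. If $0<p\le q$ and $N_k(q,p)\le1$, then projection in any $k$ of the $d$ variables is a contraction from $L^q(\mathbb T^d)$ to $L^p(\mathbb T^d)$. This follows from Fubini's theorem and Hölder's inequality.

For $s>0$ and $x\ge0$, put $L_s(x)=(x^s-1)/s$. Then $\int L_s(|f|)=L_s(\|f\|_s)$, and
$$\partial_sL_s(x)=\int_1^xy^{s-1}\log y\,dy\ge0.\tag{1.2}$$

## 2. A criterion in one variable

The next lemma uses the method of subharmonic minorants, as in [HV]. The envelope $S$ in its proof was introduced by Fu and Li [FL], who computed its Laplacian for power functions. We need a version for general functions.

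**Lemma 4.** *Let $u,v\in C^1[0,\infty)\cap C^2(0,\infty)$ satisfy $u\ge v$, with $u'>0$, $v'>0$ and $u''\ge0$ on $(0,\infty)$. Suppose that, for some $\mu>\nu>0$, we have $u(A)\ge A^\mu$ and $v(A)\le A^\nu$ for all large $A$. Assume that whenever $A,B>0$ and $0<\gamma<1$ satisfy*
$$v'(A)=(1-\gamma^2)u'(B),\qquad B\ge(1-\gamma)^2A,\tag{2.1}$$
*we have*
$$v'(A)+Av''(A)<u'(B)\Big(1+\frac a{1+a}\Big),\qquad\text{where } a=\frac{Bu''(B)}{u'(B)}.\tag{2.2}$$
*Then, for every $j$ and every trigonometric polynomial $f$ on $\mathbb T^d$,*
$$\int v(|P^{(j)}f|^2)\le\int u(|f|^2).$$

*Proof.* By Fubini's theorem we may take $d=1$. Define
$$H(z,\zeta)=u(|z+\bar\zeta|^2)-v(|z|^2),\qquad S(w)=\inf\{H(z,\zeta):z\zeta=w\}.$$
The growth assumption gives $H\to\infty$ when $|z|+|\zeta|\to\infty$ with $z\zeta$ bounded. So the infimum is attained and $S$ is lower semicontinuous. It is also upper semicontinuous, because $(z,\zeta)\mapsto z\zeta$ is an open map. Since $u\ge v$ and $u$ is increasing, $S(0)\ge0$.

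We show that $S$ is subharmonic. For $w\ne0$ write
$$A=|z|^2=e^t,\qquad G=|w|^2/A,\qquad D=A-G,\qquad \gamma=|w|/A,$$
$$B=A+2\operatorname{Re}w+G=|A+w|^2/A.$$
Then $S(w)=\min_tF(t,w)$, where $F=u(B)-v(A)$. We have
$$F_t=A\big[(1-\gamma^2)u'(B)-v'(A)\big].$$
At a zero of $F_t$ we must have $0<\gamma<1$. Hence $B>0$, condition (2.1) holds, and $F$ is $C^2$ nearby.

In Wirtinger notation,
$$B_t=D,\quad B_{tt}=A+G,\quad B_w=1+\frac{\bar w}A,\quad B_{tw}=-\frac{\bar w}A,\quad B_{w\bar w}=\frac1A.$$
Consequently $|B_w|^2=B/A$, $|B_{tw}|^2=G/A$ and $2\operatorname{Re}(B_w\overline{B_{tw}})=(D-B)/A$. With $U=u'(B)$, the chain rule gives
$$\begin{aligned}
F_{w\bar w}&=U(1+a)/A,\\
F_{tt}&=U\big(aD^2/B+A+G\big)-A\big(v'(A)+Av''(A)\big),\\
|F_{tw}|^2&=(U^2/A)\big(a(1+a)D^2/B-aD+G\big).
\end{aligned}$$
Therefore, at every zero of $F_t$,
$$F_{tt}-\frac{|F_{tw}|^2}{F_{w\bar w}}=A\Big[U\Big(1+\frac a{1+a}\Big)-v'(A)-Av''(A)\Big]>0.\tag{2.3}$$

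In particular, every critical point of $F(\cdot,w)$ is a nondegenerate local minimum. So there is exactly one, say $t(w)$, and it is a $C^1$ function of $w$ by the implicit function theorem. Since $S_w=F_w(t(w),w)$, the function $S$ is $C^2$ away from $0$, and (2.3) gives
$$S_{w\bar w}=F_{w\bar w}-|F_{tw}|^2/F_{tt}>0.$$
Being continuous on $\mathbb C$ and subharmonic off one point, $S$ is subharmonic on $\mathbb C$.

Write $f=\varphi+\bar g$ with analytic polynomials $\varphi=Pf$ and $g$, where $g(0)=0$. Then
$$\int H(\varphi,g)\ge\int S(\varphi g)\ge S(0)\ge0.\qquad\square$$

## 3. Contractivity: proof of Theorem 1(a)

Fix $0<\tau\le3/10$. Define $\omega\in C^1(\mathbb R)$ by $\omega(0)=0$ and
$$\omega'(\sigma)=\begin{cases}e^\sigma,&\sigma\le0,\\(1-\sigma/\tau)_+,&\sigma\ge0.\end{cases}$$
Then $-1\le\omega\le\tau/2$ and $0\le\omega'\le1$. Put
$$\Theta(\sigma)=2e^\sigma-1-2\omega(\sigma).$$
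This function is $C^1$, convex and nondecreasing, and it equals $1$ on $(-\infty,0]$.

For $\sigma>0$, the inequality $e^\sigma-1\le\sigma e^\sigma$ gives $\Theta'(\sigma)\le2e^\sigma(1+\tau)\min(1,\sigma/\tau)$. Also $2e^\sigma\le\Theta+1+\tau\le(2+\tau)\Theta$. Since $(1+\tau)(2+\tau)<3$,
$$\Theta'(\sigma)/\Theta(\sigma)<3\min(1,\sigma/\tau)\qquad(\sigma>0).\tag{3.1}$$

For $\alpha>0$, let $u_\alpha(A)=\int_0^A\Theta(\alpha\log y)\,dy$.

**Lemma 5.** *If $0<\beta<\alpha\le1/10$ and $1/\beta-1/\alpha\ge12\alpha/\tau$, then every trigonometric polynomial $f$ satisfies*
$$\int u_\beta(|P^{(j)}f|^2)\le\int u_\alpha(|f|^2).$$

*Proof.* Apply Lemma 4 with $u=u_\alpha$ and $v=u_\beta$. We have $u\ge v$, and these functions grow like $A^{1+\alpha}$ and $A^{1+\beta}$. Only (2.2) needs proof.

Assume (2.1), and put $s=\log B$, $t=\log A$ and $U=\Theta(\alpha s)$. Since $1\le\Theta(\beta t)=(1-\gamma^2)U<U$, we have $s>0$ and $\beta t<\alpha s$. Thus
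$$m:=\frac{\beta\Theta'(\beta t)}U\le\frac{\alpha\Theta'(\alpha s)}U=a<\min\Big(3\alpha,\frac{3\alpha^2s}\tau\Big),$$
where the last step is (3.1).

Condition (2.2) says that $m<\gamma^2+a/(1+a)$. Suppose it fails. Then
$$m\ge\frac a{1+a}>0,\qquad \gamma^2\le a-\frac a{1+a}=\frac{a^2}{1+a}.$$
By convexity of $\Theta$,
$$\gamma^2=\frac{\Theta(\alpha s)-\Theta(\beta t)}U\ge m\Big(\frac\alpha\beta s-t\Big).$$
Hence $(\alpha/\beta)s-t\le\gamma^2/m\le a$.

On the other hand, $\gamma\le a<1/3$, so (2.1) gives $t-s\le-2\log(1-\gamma)\le3a$. Adding the two estimates,
$$(\alpha/\beta-1)s\le4a<12\alpha^2s/\tau.$$
This contradicts $1/\beta-1/\alpha\ge12\alpha/\tau$. $\square$

**Proposition 6.** *If $2<p<q<\infty$ and $\Lambda(q,p)\ge7\sqrt d$, then $N_d(q,p)\le1$.*

*Proof.* By monotonicity we may assume $\Lambda=7\sqrt d$. Write $q=2+2\eta$ and $p=2+2\varepsilon$, so that $1/\varepsilon=1/\eta+14\sqrt d$. Define $\alpha$ and $\tau$ by
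$$1/\alpha=1/\eta+10\sqrt d,\qquad\tau=3\alpha\sqrt d.$$
Then $\alpha\le1/10$ and $\tau\le3/10$. For $\beta>0$ put
$$R_\beta(A)=\int_1^A(y^\beta-1)\,dy,\quad Z_\beta(A)=\int_1^A\omega(\beta\log y)\,dy,\quad W_\beta(A)=\frac{u_\beta(A)-A}2.$$
All three functions are nonnegative, $Z_\beta$ is nondecreasing in $\beta$, and
$$R_\beta=Z_\beta+W_\beta,\qquad 2L_{2+2\beta}(x)=x^2-1+R_\beta(x^2).\tag{3.2}$$

Let $f$ be a trigonometric polynomial, let $\varphi=Pf$, and put
$$E=\|f\|_2^2-\|\varphi\|_2^2=\|f-\varphi\|_2^2.$$

*Step 1: the part $W$.* Let $1/\alpha_j=1/\alpha+4j/\sqrt d$ for $0\le j\le d$. Then $\alpha_0=\alpha$, $\alpha_d=\varepsilon$, and
$$1/\alpha_j-1/\alpha_{j-1}=12\alpha/\tau\ge12\alpha_{j-1}/\tau.$$
Applying Lemma 5 once in each variable gives $\int u_\varepsilon(|\varphi|^2)\le\int u_\alpha(|f|^2)$. Equivalently,
$$\int W_\varepsilon(|\varphi|^2)\le\int W_\alpha(|f|^2)+\frac E2.\tag{3.3}$$

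*Step 2: the part $Z$.* The function $g(x)=Z_\varepsilon(x^2)$ is nonnegative and $C^1$ on $\mathbb R$. For $x\ne0$,
$$g''(x)=2\omega(\varepsilon\log x^2)+4\varepsilon\,\omega'(\varepsilon\log x^2)\le \tau+4\varepsilon=:M,$$
and $M\le7\alpha\sqrt d\le7/10$. Thus, for all real $x$ and $y$,
$$0\le g(x)\le g(y)+g'(y)(x-y)+\tfrac M2(x-y)^2.$$
Minimizing the right side over $x$ shows that $g'(y)^2\le2Mg(y)$. Therefore
$$g(x)\le\Big(\sqrt{g(y)}+\sqrt{M/2}\,|x-y|\Big)^2\le\frac{g(y)}{1-M}+\frac{(x-y)^2}2.$$
Take $x=|\varphi|$ and $y=|f|$, integrate, and use $Z_\varepsilon\le Z_\alpha$:
$$\int Z_\varepsilon(|\varphi|^2)\le\frac1{1-M}\int Z_\alpha(|f|^2)+\frac E2.\tag{3.4}$$

*Step 3: combining the parts.* By (1.2), the function $(1+1/\beta)R_\beta(A)=AL_\beta(A)-A+1$ is nondecreasing in $\beta$. Also
$$(1-M)(1+1/\alpha)\ge1+1/\alpha-7(1+\alpha)\sqrt d\ge1+1/\eta.$$
Hence $R_\alpha/(1-M)\le R_\eta$. Adding (3.3) and (3.4) now gives
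$$\int R_\varepsilon(|\varphi|^2)\le E+\int R_\eta(|f|^2).$$
By (3.2), this says that $L_p(\|\varphi\|_p)\le L_q(\|f\|_q)$. So $\|f\|_q=1$ implies $\|\varphi\|_p\le1$. $\square$

*Proof of Theorem 1(a).* Proposition 6 covers $2<p<q<\infty$. By duality, $\Lambda\ge7\sqrt d$ also suffices when $1<p<q<2$. If $q=\infty$, replace $q$ by $3$. If $p\le1$, replace $p$ by $4/3$. Each replacement lowers $\Lambda$ by at most $1\le\sqrt d$ and does not decrease $N_d$. $\square$

The two lower bounds in (1.1) are the cases $q=\infty$ and $p=0$ of part (a).

## 4. Lower bounds for the norm

Hollenbeck and Verbitsky [HV] proved that $N_1(r,r)=\csc(\pi/r)$ for $1<r<\infty$; the lower bound is due to Gohberg and Krupnik. Fubini's theorem and tensor products then give $N_d(r,r)=\csc^d(\pi/r)$.

We transfer this to other exponents using random sums of translates with stable coefficients. The device is in the spirit of Stein's theorem [S] and Maurey–Nikishin factorization.

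**Proposition 7.** *If $1<q<r<2$, then*
$$N_d(q,0)\ge\frac{r-q}{2(2-q)}\csc^d(\pi/r).$$

*Proof.* Let $\theta=\sqrt V\,G$, where $G$ is a standard complex Gaussian and $V>0$ is independent of $G$, with $\mathbb Ee^{-\lambda V}=e^{-\lambda^{r/2}}$. Then $\theta$ is rotation invariant and $r$-stable: for independent copies $\theta_i$ and complex numbers $c_i$, the sum $\sum c_i\theta_i$ has the law of $(\sum|c_i|^r)^{1/r}\theta$. Its moments are given by the classical formula
$$\mathbb E|\theta|^s=\frac{\Gamma(1+s/2)\,\Gamma(1-s/r)}{\Gamma(1-s/2)}\qquad(-2<s<r).$$

Differentiating at $s=0$ gives $\|\theta\|_0=e^{-\gamma_E(1-1/r)}>0.74$, where $\gamma_E$ is Euler's constant. Since $0.88\le\Gamma\le1$ on $[1,2]$,
$$\mathbb E|\theta|^q=\frac{\Gamma(1+q/2)\,\Gamma(2-q/r)}{\Gamma(2-q/2)}\cdot\frac r2\cdot\frac{2-q}{r-q}\le\frac{2-q}{0.88\,(r-q)}.$$
The right side exceeds $1$, so it also bounds $\|\theta\|_q$. Therefore
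$$\frac{\|\theta\|_0}{\|\theta\|_q}\ge\frac{r-q}{2(2-q)}.\tag{4.1}$$

Let $f$ be a trigonometric polynomial with $Pf\ne0$. Let $\Omega_n\subset\mathbb T^d$ consist of the points whose coordinates are $n$th roots of unity. With independent copies $\theta_w$ of $\theta$, put
$$F(z)=n^{-d/r}\sum_{w\in\Omega_n}\theta_wf(wz),\qquad M_ng(z)=\Big(n^{-d}\sum_{w\in\Omega_n}|g(wz)|^r\Big)^{1/r}.$$
For continuous $g$, we have $M_ng\to\|g\|_r$ uniformly as $n\to\infty$.

For each $z$, the variable $F(z)$ has the law of $\theta M_nf(z)$. Since $P$ commutes with translations, $PF(z)$ has the law of $\theta M_n(Pf)(z)$. For large $n$, Fubini's theorem and Jensen's inequality give
$$\mathbb E\log\|PF\|_0=\log\big(\|\theta\|_0\|M_nPf\|_0\big),\qquad \mathbb E\log\|F\|_q\le\log\big(\|\theta\|_q\|M_nf\|_q\big).$$
Use $\|PF\|_0\le N_d(q,0)\|F\|_q$ and let $n\to\infty$:
$$\|\theta\|_0\|Pf\|_r\le N_d(q,0)\,\|\theta\|_q\|f\|_r.$$
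Now take the supremum over $f$ and apply (4.1). $\square$

*Proof of Theorem 3.* We have $N_d(q,p)\le N_d(p,p)=\csc^d(\pi/p)$. Conversely,
$$N_d(q,p)\ge N_d(\infty,p)=N_d(p',1)\ge N_d(p',0).\tag{4.2}$$
Apply Proposition 7 to $N_d(p',0)$ with $r=p'+(2-p')/(2d)$. The prefactor is $1/(4d)$. Since $\log\csc(\pi/r)$ is Lipschitz on $[p',2]$ and $\csc(\pi/p')=\csc(\pi/p)$, the lower bound follows. $\square$

*Proof of the upper bounds in (1.1).* The inequality $\sec x\ge e^{x^2/2}$ gives $\csc(\pi/r)\ge\exp(\pi^2(2-r)^2/32)$ for $1<r<2$. Choose $2-r=\frac34(2-q)$ in Proposition 7. Since $9\pi^2/512>1/6$,
$$N_d(q,0)\ge\tfrac18\exp\big(d(2-q)^2/6\big).$$
As $e^{16/6}>8$, we conclude that
$$N_d(q,0)\le1\quad\Longrightarrow\quad2-q\le4/\sqrt d.\tag{4.3}$$
This proves the bound for $\mathfrak q(d)$.

Next suppose that $2<p\le q$ and $N_d(q,p)\le1$. By (4.2) and (4.3),
$$\frac{p-2}{p-1}=2-p'\le\frac4{\sqrt d}.$$
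If $d\ge2$, then $p\le\mathfrak p_2(\infty)\le3$ by [BLS]. If $d=1$, then $p\le4$ by [MS]. In both cases
$$p-2\le8/\sqrt d.\tag{4.4}$$
This completes the proof of (1.1). $\square$

## 5. Sharpness near $L^2$: proof of Theorem 1(b)

Estimate (4.4) proves part (b) when $q-2\ge16/\sqrt d$. Closer to $L^2$ we need a different example.

**Proposition 8.** *There are absolute constants $c>0$ and $d_0$ such that the following holds. If $d\ge d_0$, $2<p\le q\le2+16/\sqrt d$ and $N_d(q,p)\le1$, then*
$$q-p\ge c(q-2)^2\sqrt d.$$

*Proof.* Put $\rho=q-2$ and assume $d\ge256$, so that $\rho\le1$. All constants in this proof are absolute.

*Step 1: averaging.* For $z\in\mathbb C$ let
$$\Phi_s(z)=\int_{\mathbb T}L_s(|\zeta+z|)\,dm(\zeta),$$
where $m$ is normalized arc length. Contractivity and (1.2) give $\int L_p(|Pf|)\le\int L_q(|f|)$ for all $f\in L^q$. Replace $f$ by $\zeta+f$, where $\zeta\in\mathbb T$ is a constant, and average over $\zeta$:
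$$\int\Phi_p(Pf)\le\int\Phi_q(f).\tag{5.1}$$

*Step 2: a pointwise expansion.* Write $\langle z\rangle=\max(1,|z|)$. We claim that, for all $z,w\in\mathbb C$,
$$\Phi_q(z-zw)-\Phi_p(z)\le|z|^2\langle z\rangle^\rho\Big[-\operatorname{Re}w+C\Big(\rho|w|+|w|^2+|w|^3+(q-p)(1+\log\langle z\rangle)\Big)\Big].\tag{5.2}$$

First let $p\le s\le q$. By (1.2), $\partial_sL_s(x)\le C(x-1)^2$ for $x\le2$, and $\partial_sL_s(x)\le x^q\log x$ for $x\ge2$. Taking $x=|\zeta+z|$, so that $|x-1|\le|z|$, we get
$$\Phi_q(z)-\Phi_p(z)\le C(q-p)|z|^2\langle z\rangle^\rho(1+\log\langle z\rangle).$$

Next identify gradients with complex numbers, and put $g(\xi)=(|\xi|^\rho-1)\xi$. Since $\int(\zeta+z)\,dm=z$,
$$\nabla\Phi_q(z)-\langle z\rangle^\rho z=\langle z\rangle^{1+\rho}\int_{\mathbb T}g\Big(\frac{\zeta+z}{\langle z\rangle}\Big)\,dm(\zeta).$$
We have $|g(\xi)|\le C\rho$ for $|\xi|\le2$, and $|g(\zeta+z)|\le C\rho|z|$ for $|z|\le1/2$. So the last display has modulus at most $C\rho\langle z\rangle^\rho|z|$ for every $z$.

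Finally, on the segment from $z$ to $z-zw$, the Hessian of $\Phi_q$ has norm at most
$$2(1+|z|+|zw|)^\rho\le2\langle z\rangle^\rho(2+|w|).$$
Taylor's formula now gives (5.2).

*Step 3: the test function.* Let $\mathbb E$ denote expectation for the product probability measure with density $\prod_j\frac15|2+z_j|^2$. Put
$$\varphi=\lambda\prod_{j=1}^d(2+z_j),\qquad X=\log|\varphi|,\qquad Y=\sum_{j=1}^d\frac{\bar z_j}{2+z_j},$$
where $\lambda>0$ is chosen so that $\mathbb EX=0$. The pair $(X,Y)$ is a sum of $d$ independent copies of a fixed bounded, centered random vector. The first two Fourier coefficients of $\log|2+z|$ with positive index are $1/4$ and $-1/16$. Hence
$$\frac1d\,\mathbb E[X\operatorname{Re}Y]=\frac15\operatorname{Re}\int_{\mathbb T}(2\bar z+\bar z^2)\log|2+z|\,dm=\frac7{80}.$$

Also $\varphi Y=\lambda\sum_j\bar z_j\prod_{i\ne j}(2+z_i)$, so $P(\varphi Y)=0$. Apply (5.1) to $f=\varphi(1-tY)$ with $0<t\le\rho$. Use (5.2) with $z=\varphi$ and $w=tY$, and divide by $\|\varphi\|_2^2$.

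Since $\rho\sqrt d\le16$, Hoeffding's inequality gives $\mathbb Ee^{2\rho X_+}\le C$, $\mathbb E|Y|^6\le Cd^3$ and $\mathbb EX^2\le Cd$. Estimating the error terms by Cauchy–Schwarz, we obtain
$$tJ\le C_1\big(\rho t\sqrt d+t^2d+(q-p)\sqrt d\big),\qquad J:=\mathbb E\big[e^{\rho X_+}\operatorname{Re}Y\big],\tag{5.3}$$
with an absolute constant $C_1\ge1$.

*Step 4: a lower bound for $J$.* Put $\mu=\rho\sqrt d\in(0,16]$. Let $h_\mu(x)=(e^{\mu x_+}-1)/\mu$ and $h_0(x)=x_+$. Because $\mathbb EY=0$,
$$\frac J{\rho d}=\mathbb E\Big[h_\mu\Big(\frac X{\sqrt d}\Big)\frac{\operatorname{Re}Y}{\sqrt d}\Big].$$
Consider any sequence with $d\to\infty$ and $\mu\to\mu_0\in[0,16]$. By the central limit theorem, $(X,\operatorname{Re}Y)/\sqrt d$ converges in law to a centered Gaussian pair $(G_1,G_2)$ with $\mathbb EG_1G_2=7/80$. The integrands are bounded in $L^2$, again by Hoeffding's inequality. Gaussian integration by parts therefore gives
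$$\frac J{\rho d}\longrightarrow\mathbb E[h_{\mu_0}(G_1)G_2]=\frac7{80}\,\mathbb E\big[e^{\mu_0G_1}\mathbf 1_{\{G_1>0\}}\big]\ge\frac7{160}>\frac1{25}.$$
By compactness of $[0,16]$, there is an absolute $d_0$ such that $J\ge\rho d/25$ whenever $d\ge d_0$.

Increase $d_0$ so that $\sqrt{d_0}\ge100C_1$, and take $t=\rho/(100C_1)$. Then (5.3) gives $t\rho d/50\le C_1(q-p)\sqrt d$, which is the claim. $\square$

*Proof of Theorem 1(b).* Suppose $N_d(q,p)\le1$. The one-variable bound $p\le4/q'$ of [BOSZ] gives $\Lambda\ge1/2$. So we may assume that $d$ exceeds any given absolute constant.

Let $p>2$. If $q-2\ge16/\sqrt d$, then (4.4) gives $\Lambda\ge\sqrt d/16$. Otherwise Proposition 8 gives
$$\Lambda=\frac{q-p}{(p-2)(q-2)}\ge\frac{q-p}{(q-2)^2}\ge c\sqrt d.$$
The case $1\le p\le q<2$ follows by duality. If $p<1$, then (4.3) gives $\Lambda\ge1/(2-q)-1\ge\sqrt d/4-1$. $\square$

## 6. Failure in every dimension $d\ge3$

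We first show that the sharp one-variable inequality can be strengthened wherever the projection is large.

**Lemma 9.** *Let $2<r<\infty$, $p=4/r'$ and $x_0>1$. There are $\delta>0$ and a continuous function $T$ on $[0,\infty)$ with the following properties. It vanishes on $[0,x_0]$, is positive on $(x_0,\infty)$, and is comparable to $x^{p+2\delta}$ for large $x$. Moreover, every trigonometric polynomial $f$ satisfies*
$$\int(L_p+T)(|P^{(j)}f|)\le\int L_r(|f|).$$

*Proof.* Write $r=2+2a$ and $p=2+2b$, so that $b=a/(1+a)<a$. Let $A_0=x_0^2$. Choose $h\in C^1(\mathbb R)$ that vanishes on $(-\infty,\log A_0]$, has $0<h'\le1$ on $(\log A_0,\infty)$, and has $h'=1$ near $+\infty$. For $0<\delta\le(a-b)/2$ put
$$u(A)=\int_1^Ay^a\,dy,\qquad v(A)=\int_1^Ay^be^{\delta h(\log y)}\,dy.$$
Then $u\ge v$, and the regularity and growth assumptions of Lemma 4 hold.

Under (2.1), condition (2.2) becomes
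$$(1-\gamma^2)\big(1+b+\delta h'(\log A)\big)<1+b.\tag{6.1}$$
This is clear for $A\le A_0$. If $A>A_0$, then (2.1) gives
$$(1-\gamma^2)(1-\gamma)^{2a}\le A^{-a}v'(A)\le A_0^{-(a-b)/2}<1.$$
So $\gamma\ge\gamma_0$ for some $\gamma_0>0$ independent of $\delta$. If also $\delta\le\gamma_0^2$, the left side of (6.1) is at most $(1-\gamma_0^2)(1+\gamma_0^2)(1+b)<1+b$.

Thus Lemma 4 applies. Since $u(x^2)=2L_r(x)$, the function $T(x)=\frac12v(x^2)-L_p(x)$ has the required properties. $\square$

*Proof of Theorem 2.* First let $2<q\le\infty$. Put $p=\mathfrak a_d(q)$ and $r=\mathfrak a_{d-1}(q)$, so that $2<r<\infty$ and $p=4/r'$. The assumption $d\ge3$ enters through the strict inequality
$$p<\mathfrak a_2(q)=4-q'.$$

Let $Q=2L_2-L_{q'}-L_p$. Then $Q(1)=0$ and
$$Q'(x)=x\big(2-x^{q'-2}-x^{p-2}\big).$$
The expression in parentheses is concave in $\log x$. It vanishes at $x=1$ with slope $4-q'-p>0$. Hence $Q''(1)>0$, and there is $x_1>1$ such that $Q>0$ on $[0,x_1]\setminus\{1\}$.

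Choose $x_0\in(1,x_1)$ and take $T$ and $\delta$ from Lemma 9. On $[x_1,\infty)$ we have $|Q|\le CT$. (Constants in this proof may depend on $d$ and $q$.) So for small $\lambda\in(0,1)$ the function
$$K=\lambda Q+(1-\lambda)T$$
is positive on $[0,\infty)\setminus\{1\}$. It is comparable to $(x-1)^2$ near $1$ and to $x^{p+2\delta}$ near infinity. By (1.2), it follows that $\partial_sL_s\le CK$ on $[0,\infty)$, uniformly for $p\le s\le p+\delta$. Consequently there is $\varepsilon>0$ such that
$$L_{p+\varepsilon}\le L_p+K=\lambda(2L_2-L_{q'})+(1-\lambda)(L_p+T).\tag{6.2}$$

Now let $f$ be a trigonometric polynomial with $\|f\|_q\le1$, and let $\varphi=Pf$. By orthogonality and Hölder's inequality, $\|\varphi\|_2^2=\langle f,\varphi\rangle\le\|\varphi\|_{q'}$. Since $L_1\le L_{q'}$,
$$\int(2L_2-L_{q'})(|\varphi|)\le L_1(\|\varphi\|_{q'})-L_{q'}(\|\varphi\|_{q'})\le0.\tag{6.3}$$

By [MS] and [FL], $N_1(s,4/s')\le1$ for $1<s\le\infty$. Applying this in $d-1$ variables shows that $g=P^{(1)}\cdots P^{(d-1)}f$ satisfies $\|g\|_r\le1$. Since $\varphi=P^{(d)}g$, Lemma 9 gives
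$$\int(L_p+T)(|\varphi|)\le0.\tag{6.4}$$
Combining (6.2)–(6.4) yields $\|\varphi\|_{p+\varepsilon}\le1$. Thus $\mathfrak p_d(q)\ge\mathfrak a_d(q)+\varepsilon$.

Finally let $q<2$, and put $p=\mathfrak a_3(q)$. Since $q\ge8/5$, we have $1\le p<q$. By duality of $\Lambda$, we have $\mathfrak a_3(p')=q'$. The case already proved, together with duality, gives $N_3(q_0,p)\le1$ for some $q_0\in(p,q)$. Riesz–Thorin interpolation with $N_3(2,2)=1$ then gives $N_3(q,p_1)\le1$ for some $p_1\in(p,q)$. Applying [FL] in the remaining $d-3$ variables, with $\mathfrak a_0$ the identity, we get
$$\mathfrak p_d(q)\ge\mathfrak a_{d-3}(p_1)>\mathfrak a_{d-3}(p)=\mathfrak a_d(q).\qquad\square$$

## 7. What remains open

We do not determine the exact value of $\mathfrak p_d(\infty)$ for any $d\ge3$, or whether $\sqrt d\,(\mathfrak p_d(\infty)-2)$ converges. Theorem 2 does not cover the range $d=3$, $3/2\le q<8/5$. The matrix version of the near-isometric duality, suggested in [KY] and conjectured precisely in [K], is a separate question.
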